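\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{url, hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\interior{\operatorname{int}}
\def\id{\operatorname{id}}

\begin{document}
\title{A short proof that surgery homeomorphisms come from RBG links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qin's theorem that every homeomorphism between integral surgeries on two knots is induced, up to isotopy, by an RBG link. The proof needs only general position and isotopy extension, and it applies equally to rational surgeries on links.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Theorem 1.2]{MP}, Manolescu and Piccirillo showed that any homeomorphism between the $0$-surgeries on two knots can be recorded by a framed link with three components, coloured red, blue and green. Their aim was a systematic search for exotic definite $4$-manifolds. Qin \cite{Qin} extended this description to all integral surgeries. Later, Hayden, Piccirillo and Wakelin \cite{HPW} used such links to find distinct knots sharing a surgery of any given rational slope, and Kuzbary and Stees \cite{KS} extended the description to $0$-surgeries on links with vanishing linking numbers.

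In this paper, we give a simpler proof of Qin's theorem. We begin with its statement.

\begin{definition}[{\cite[Definition 1.1]{Qin}}]
\label{def:RBG}
Fix $n\in\mathbb{Z}$. Let $L=R\cup B\cup G$ be a link of three components in $S^3$, with surgery coefficients $r\in\mathbb{Q}$ and $b,g\in\mathbb{Z}$, whose surgery has first homology $\mathbb{Z}/n\mathbb{Z}$. We call $L$ an \emph{$|n|$-RBG link} when it is equipped with homeomorphisms
$$\psi_B: S^3_{r,g}(R,G)\rightarrow S^3, \qquad \psi_G: S^3_{r,b}(R,B)\rightarrow S^3.$$
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{Qin}}]
\label{thm:RBG}
An $|n|$-RBG link $L$ determines knots $K_B,K_G$, coefficients $f_b,f_g\in\{n,-n\}$ and a homeomorphism $\phi_L:S^3_{f_b}(K_B)\rightarrow S^3_{f_g}(K_G)$. Every homeomorphism $\phi:S^3_l(K)\rightarrow S^3_m(J)$ with $l,m\in\{n,-n\}$ is isotopic to $\phi_L$ for some $|n|$-RBG link $L$ with $(K_B,f_b)=(K,l)$ and $(K_G,f_g)=(J,m)$.
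\end{theorem}

The substance is in the second assertion. The proofs in \cite{MP} and \cite{Qin} first draw the link, and then obtain $\psi_B$ and $\psi_G$ by cancelling two different pairs of its components. One must then show that the two cancellations do not change the isotopy class of $\phi$. For $n=0$, this is stated in \cite{MP} without further argument. Qin proves it by confining a slam-dunk, a handle slide and a cancellation to two nested solid tori, and using that the mapping class group of a solid torus relative to its boundary is trivial.

We choose the maps first and the red component last. We take $\psi_B$ to be the identity and $\psi_G$ to be the map induced by $\phi$, so that $\phi_L=\phi$ holds by definition. The red component is then the dual of a parallel copy of the green one. No map has to be followed through a Kirby move, and there are no two cancellations to compare, so no mapping class group appears.

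The ingredients are known. Pulling back the dual knot of $J$ by $\phi$ is the idea of \cite{MP}, and our underlying link turns out to be the one in \cite{MP} and \cite{Qin} (see Remark \ref{rem:diagram}). The fact that surgery on a push-off of the dual knot undoes a surgery is the principle behind the slam-dunk \cite[Section 5.3]{GS}. Duals and double duals with specified gluing maps are used in \cite[Section 2]{HPW} to build particular RBG links. Our contribution is the order of the construction, in which this fact serves only to recognize one manifold as a $3$-sphere, by a homeomorphism that has no effect on $\phi_L$.

\subsection{Rational surgeries on links}
Since the proof never computes a framing, it also gives the following. For $0$-surgeries on links with vanishing linking numbers, this is the converse part of \cite[Theorem 1.5]{KS}, read up to isotopy.

\begin{theorem}
\label{thm:rational}
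Let $\phi$ be a homeomorphism between the surgeries on two rationally framed links $K,J\subset S^3$. There is a rationally framed link $L=R\cup B\cup G\subset S^3$, with homeomorphisms $\psi_B,\psi_G$ from the surgeries on $R\cup G$ and $R\cup B$ to $S^3$, such that $\psi_B(B)=K$ and $\psi_G(G)=J$ as framed links, and $\phi_L$ is isotopic to $\phi$. The sublink $R$ has as many components as $J$.
\end{theorem}

\medskip
{\bf Organization of the paper.} Section \ref{integral} fixes notation for surgery and proves Theorem \ref{thm:RBG}. Section \ref{rational} proves Theorem \ref{thm:rational}.

\section{Integral surgery homeomorphisms}
\label{integral}

Manifolds are oriented and homeomorphisms preserve orientation. We work smoothly, as is customary in dimension three, where every homeomorphism is isotopic to a diffeomorphism. We use the isotopy extension theorem: an isotopy of a compact submanifold of a closed manifold extends to an ambient isotopy \cite[Chapter 8, Theorem 1.3]{Hirsch}.

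\subsection{Notation for surgery}
We regard an integrally framed knot in a closed $3$-manifold $Y$ as an embedding $K:S^1\times D^2\rightarrow Y$, of either orientation, where $D^2\subset\mathbb{C}$ is the unit disk. Its core is $K(S^1\times\{0\})$ and its framing curve is $K(S^1\times\{1\})$. The surgery on $K$ is
$$Y(K)=\big(Y\setminus \interior K(S^1\times D^2)\big)\cup (S^1\times D^2),$$
where a boundary point $(x,y)$ of the new solid torus is glued to $K(y,x)$. Framed knots are \emph{disjoint} if their solid tori are. A framed knot $J$ disjoint from $K$ is also a framed knot in $Y(K)$, and $Y(K)(J)=Y(J)(K)$. We denote this manifold by $Y(K,J)$.

The \emph{dual} $K^*$ is the inclusion of the new solid torus into $Y(K)$. Surgery on $K^*$ removes this solid torus and glues in another by $(x,y)\sim K^*(y,x)=K(x,y)$. In other words, it puts the original solid torus back, and we write
\begin{equation}
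\label{eq:dual}
Y(K)(K^*)=Y,\qquad K^{**}=K.
\end{equation}

A homeomorphism $f:Y\rightarrow Y'$ induces a homeomorphism $f_K:Y(K)\rightarrow Y'(fK)$, equal to $f$ on the exterior of $K$ and to the identity on the new solid torus. We have
\begin{equation}
\label{eq:map}
f_K K^*=(fK)^*,\qquad (f_K)_{K^*}=f.
\end{equation}
The first equality is part of the definition. In the second, both sides equal $f$ on the exterior of $K$, and both send $K(x,y)$ to $fK(x,y)$.

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{thm:RBG}]
The first assertion is obtained as in \cite{MP} and \cite{Qin}. Given $L$, let $M=S^3_r(R)$. Then $B$ and $G$ are disjoint framed knots in $M$, and $\psi_B,\psi_G$ are defined on $M(G),M(B)$ respectively. Set
\begin{equation}
\label{eq:associated}
K_B=\psi_B B,\qquad K_G=\psi_G G,\qquad \phi_L=(\psi_G)_G\circ\big((\psi_B)_B\big)^{-1}.
\end{equation}
Thus $\phi_L$ is the composite $S^3(K_B)\rightarrow M(B,G)\rightarrow S^3(K_G)$. The middle manifold has first homology $\mathbb{Z}/n\mathbb{Z}$, so the integer framings of $K_B$ and $K_G$ lie in $\{n,-n\}$.

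For the second assertion, it suffices to find $L$ in any manifold $\Sigma$ homeomorphic to $S^3$. Indeed, we can pull $L$ back by a homeomorphism $S^3\rightarrow\Sigma$ and precompose $\psi_B,\psi_G$ with the induced maps. This leaves $K_B$ and $K_G$ unchanged, and it precomposes $(\psi_B)_B$ and $(\psi_G)_G$ with one and the same map, which cancels in \eqref{eq:associated}.

\smallskip
\emph{The two maps.} Give $K$ and $J$ the framings $l$ and $m$, so that $\phi:S^3(K)\rightarrow S^3(J)$. After an isotopy of $\phi$, the framed knot $\gamma=\phi^{-1}J^*$ is disjoint from $K^*$: move its core off the core of $K^*$ by general position, push it radially out of $K^*$, shrink its solid torus, and apply isotopy extension. Now $\gamma$ lies in the exterior of $K$, so it is also a framed knot in $S^3$. Put
$$M=S^3(\gamma),\qquad B=K,\qquad G=\gamma^*.$$
Using \eqref{eq:dual}, define
\begin{align*}
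\psi_B=\id &: M(G)=S^3(\gamma)(\gamma^*)\longrightarrow S^3,\\
\psi_G=\phi_\gamma &: M(B)=S^3(K)(\gamma)\longrightarrow S^3(J)(J^*)=S^3.
\end{align*}
By \eqref{eq:dual} and \eqref{eq:map}, the formulas \eqref{eq:associated} give
$$K_B=K,\qquad K_G=\phi_\gamma\gamma^*=J^{**}=J,\qquad \phi_L=(\phi_\gamma)_{\gamma^*}=\phi.$$

\smallskip
\emph{The red component.} It remains to present $M$ as surgery on a knot in a $3$-sphere, with $B$ and $G$ in the exterior of that knot. Extend $G$ to an embedding of $S^1\times\mathbb{C}$ in $M$ that misses $B$, and let $P(x,y)=G(x,y+3)$. This parallel copy of $G$ is disjoint from $B$ and $G$. It is isotopic to $G$ as a framed knot, so by isotopy extension
$$\Sigma:=M(P)\cong M(G)=S^3.$$
Let $R=P^*$. Then $L=R\cup B\cup G$ is an integrally framed link in $\Sigma$, and $\Sigma(R)=M$ by \eqref{eq:dual}. Surgery on all of $L$ gives $M(B,G)=S^3(K)$, whose first homology is $\mathbb{Z}/n\mathbb{Z}$. Hence $L$, with the maps $\psi_B$ and $\psi_G$ above, is the required $|n|$-RBG link.
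\end{proof}

The following two remarks are not needed for the proof.

\begin{remark}
We changed $\phi$ only to make $\phi K^*$ disjoint from $J^*$. If they are already disjoint, then $\phi_L=\phi$ as maps. This condition is also necessary for equality, because $\phi_LK_B^*$ and $K_G^*$ are the images under $(\psi_G)_G$ of the disjoint framed knots $B^*$ and $G^*$.
\end{remark}

\begin{remark}
\label{rem:diagram}
To draw $L$ in the original $S^3$, choose a homeomorphism $h$ of $M$, compactly supported in $G(S^1\times\mathbb{C})$, with $hG(x,y)=G(x,y+3)$ for $|y|\le 4$. Pull $L$ back by $h_G:S^3\rightarrow\Sigma$. The red component becomes $G^*=\gamma$ and the blue one remains $K$. The green one becomes $(x,y)\mapsto G(x,y-3)$. Its core and framing curve are concentric circles in the disk
$$\gamma(\{-1\}\times D^2)\cup G(S^1\times[-3,-1]),$$
so it is a $0$-framed meridian of $\gamma$. For the same reason, $J^*$ is isotopic in $S^3(J)$ to a $0$-framed meridian of $J$. We therefore recover the framed link used in \cite{MP} and \cite{Qin}.
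\end{remark}

\section{Rational surgery homeomorphisms}
\label{rational}

To allow other slopes, we record the gluing map along with the knot, as in \cite[Section 2]{HPW}. A framed knot is now an embedding $K:S^1\times D^2\rightarrow Y$ together with a diffeomorphism $A$ of $S^1\times S^1$, of either orientation. We form $Y(K)$ by gluing each boundary point $z$ of the new solid torus to $K(Az)$. Section \ref{integral} is the case $A(x,y)=(y,x)$. Images and parallel copies of $K$ keep the gluing map $A$, while $K^*$ is given $A^{-1}$. For links, these definitions are made on each component, and $\phi_L$ is again defined by \eqref{eq:associated}.

\begin{proof}[Proof of Theorem \ref{thm:rational}]
On the boundary torus we have $K^*(A^{-1}z)=K(z)$, so \eqref{eq:dual} and \eqref{eq:map} still hold. As before, isotope $\phi$ so that the link $\gamma=\phi^{-1}J^*$ misses $K^*$, and take
$$M=S^3(\gamma),\qquad B=K,\qquad G=\gamma^*,\qquad \psi_B=\id,\qquad \psi_G=\phi_\gamma.$$
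Then \eqref{eq:associated} returns $K$, $J$ and $\phi$. Let $P$ consist of a parallel copy of each component of $G$, chosen in disjoint tubular neighborhoods that miss $B$. Then $\Sigma=M(P)\cong M(G)=S^3$, and $R=P^*$ satisfies $\Sigma(R)=M$. We pull $R\cup B\cup G$ back from $\Sigma$ to $S^3$ as in Section \ref{integral}.

Finally, a surgery coefficient is $\infty$ exactly when the gluing map preserves the unoriented isotopy class of the meridian. This holds for $A$ if and only if it holds for $A^{-1}$. Each gluing map of $L$ is a gluing map of $K$ or $J$, or the inverse of one, so all the coefficients of $L$ are rational.
\end{proof}

\end{document}
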